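\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Area estimates and instability in homogeneous $3$-manifolds]{Area estimates and instability of embedded constant mean curvature surfaces in Heisenberg space and homogeneous spheres}
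\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are no complete embedded stable surfaces of constant mean curvature $H$ in any homogeneous $3$-sphere, nor in the Heisenberg space if $H\neq0$. This settles the embedded case of the stability conjecture in these spaces. The proof bounds the area of an embedded surface with bounded curvature by the volume of ambient balls. We also show that, in every homogeneous $3$-sphere, complete embedded minimal surfaces of finite topology are compact and those of a given genus form a compact family, and that every smooth constant mean curvature foliation of the Heisenberg space is minimal. For immersed surfaces in $\E(\kappa,\tau)$ we enlarge the known range of non-existence, for instance to $H^2\geq 2/7$ in $\H^2\times\R$.
\end{abstract}

\maketitle

\section{Introduction}

A two-sided surface with constant mean curvature $H$, or $H$-surface, is \emph{stable} if the second variation of $\area-2H\vol$ is non-negative for all compactly supported variations. Complete stable surfaces appear as limits of embedded $H$-surfaces~\cite{MPR10}, so they govern questions of properness and compactness. They are not understood in most homogeneous $3$-manifolds, and two conjectures about them have remained open.
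\begin{enumerate}[label=(\Roman*)]
\item The space $\E(\kappa,\tau)$, which fibers with bundle curvature $\tau$ over the simply connected surface of curvature $\kappa$, contains no complete stable $H$-surface with $4H^2+\kappa>0$, except for the slices of $\mathbb S^2\times\R$ (see~\cite{MPR08,MaPR}).
\item A \emph{homogeneous sphere}, that is, $\SU$ with a left-invariant metric, contains no complete stable $H$-surface (Meeks, P\'erez and Ros, see~\cite{MP12}).
\end{enumerate}

Nelli and Rosenberg~\cite{NR} proved (I) in $\H^2\times\R$ for $H^2>\frac13$, and Rosenberg~\cite{Ro} proved it whenever $3H^2+\kappa>\tau^2$. Manzano, P\'erez and Rodr\'iguez~\cite{MaPR} improved this bound by a non-explicit $\varepsilon$, and proved (I) for parabolic surfaces. There are also classifications when the angle function is square-integrable~\cite{Es,MN} and, very recently, when the area growth is quadratic~\cite{Man}. Conjecture (II) is known for metrics of positive scalar curvature and for Berger spheres of non-negative scalar curvature~\cite{MPR08}. The recent theorem of Espinar and Mira~\cite{EM} concerns a different class, closed surfaces that are stable under volume-preserving variations.

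Our main result (Theorem~\ref{thm:stable}) proves Conjecture (II), and Conjecture (I) in the Heisenberg space $\Nil(\tau)=\E(0,\tau)$, for all embedded surfaces. Embedded means injectively immersed. Nothing is assumed on properness, topology, conformal type or area growth. The result follows from an area estimate (Theorem~\ref{thm:area}) for a complete embedded $H$-surface $\Sigma$ with bounded second fundamental form:
\begin{enumerate}[label=(\alph*)]
\item in a homogeneous sphere, $\Sigma$ is compact;
\item in $\Nil(\tau)$ with $H\neq0$, $\Sigma$ is proper and has at most quartic extrinsic area growth.
\end{enumerate}
Estimates of this kind are known in $\R^3$ by the work of Meeks and Rosenberg~\cite{MR08} and Meeks and Tinaglia~\cite{MT}. There the classification of stable surfaces is available beforehand, whereas here it is a consequence.

The method resembles that of Manzano and Nelli~\cite{MN}, and uses their volume estimate. They estimate the area of a graph by testing its divergence-form equation against a truncation of the height and a cut-off function, and comparing with the size of ambient balls, whose volume in $\Nil(\tau)$ is quartic. Our surface is not a graph, so we work with the height of each sheet over the preceding one. By embeddedness, the integral of this height is at most a volume. On the other hand, when divided by a suitable function of the unit normal, the height is a strict supersolution of a divergence-form equation wherever it is small. This forces its integral to grow exponentially. Hence sheets with the same orientation cannot come close.

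Three further questions can be answered in the same way. First, a complete embedded minimal surface of finite topology in a homogeneous sphere is compact (Corollary~\ref{coro:CY}). This Calabi--Yau type statement was proved by Meeks and P\'erez~\cite{MP17} for non-negative scalar curvature. Second, the compactness theorem of Choi and Schoen~\cite{CS} holds in every homogeneous sphere (Corollary~\ref{coro:CS}). This was known to follow from Conjecture~(II), see~\cite{MPR08,MP12}. Third, every smooth foliation of $\Nil(\tau)$ by surfaces of constant mean curvature is minimal (Theorem~\ref{thm:foliation}), which is the bound on the mean curvature conjectured in~\cite{MP12} for this space.

We do not settle the conjectures for immersed surfaces, nor for embedded ones when $\kappa<0$. In these cases we show that a counterexample has at least exponential area growth (Proposition~\ref{prop:growth}), and that (I) holds if $7H^2+2\kappa\geq\tau^2$ (Theorem~\ref{thm:immersed}). Table~\ref{table} compares the ranges.

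\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
Space & Previously known & Immersed & Embedded\\
\hline\hline
$\H^2\times\R$ & $H^2>\frac13-\varepsilon$ & $H^2\geq\frac27$ & $H^2\geq\frac27$\\
\hline
$\Nil(\tau)$ & $H^2>\frac13\tau^2-\varepsilon$ & $H^2\geq\frac17\tau^2$ & all $H\neq0$\\
\hline
Berger spheres & $3H^2+\kappa>\tau^2-\varepsilon$ & $7H^2+2\kappa\geq\tau^2$ & all $H$\\
\hline
$\SU$, all $H$ & positive scalar curvature & (as before) & all metrics\\
\hline
\end{tabular}
\medskip
\caption{Non-existence of complete stable $H$-surfaces.}
\label{table}
\end{table}

Section~\ref{sec:sub} constructs the function of the normal mentioned above and treats immersed surfaces. Section~\ref{sec:height} defines the height between sheets, and Section~\ref{sec:area} proves the main results. Section~\ref{sec:closed} deals with closed minimal surfaces, and Section~\ref{sec:foliations} with foliations.

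\section{Subsolutions of the stability operator}\label{sec:sub}

Let $X$ be a homogeneous sphere or a space $\E(\kappa,\tau)$, with Levi-Civita connection $\overline\nabla$ and unit tangent bundle $UX$. Surfaces are connected and have no boundary. An $H$-surface $\Sigma$ has unit normal $N$, shape operator $A=-\overline\nabla N$, Gauss curvature $K$ and stability operator
\[L=\Delta+|A|^2+\Ric(N).\]
Stability means that $\int_\Sigma fLf\leq0$ for all $f\in C_c^\infty(\Sigma)$. A one-sided minimal surface is replaced by its two-sided double cover in this definition. Taking $f=g\varphi$, with $g$ smooth, we see that a stable surface satisfies
\begin{equation}\label{eqn:ground}
\int_\Sigma\varphi^2\,gLg\leq\int_\Sigma g^2|\nabla\varphi|^2
\end{equation}
for every compactly supported Lipschitz function $\varphi$. Recall that $L\langle Y,N\rangle=0$ for every Killing field $Y$. Functions on $UX$ are regarded as functions on $\Sigma$ by evaluating them at $N$.

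\subsection{Homogeneous spheres}

\begin{lemma}\label{lemma:sub-sphere}
If $X$ is a homogeneous sphere, there are a smooth positive function $g$ on $UX$ and a constant $\lambda>0$ such that $Lg\geq\lambda g$ on every $H$-surface in $X$.
\end{lemma}

\begin{proof}
Take right-invariant fields $Y_1,Y_2,Y_3$ with $[Y_1,Y_2]=Y_3$ and cyclically. They are Killing fields. Put $a_i=\langle Y_i,N\rangle$ and $g=(a_1^2+a_2^2+a_3^2)^{1/2}>0$. The bracket relations, $g$ and $\sum|Y_i|^2$ are unchanged when the basis is rotated by a constant element of $\mathrm{SO}(3)$. So we may assume that $a_1=a_2=0$ at a given point $p$.

At $p$ we have $|\nabla g|=|\nabla a_3|$, and $La_i=0$ gives
\[gLg=\textstyle\sum|\nabla a_i|^2-|\nabla g|^2=|\nabla a_1|^2+|\nabla a_2|^2.\]
The vectors $Y_1,Y_2$ are tangent at $p$. By the symmetry of $A$,
\[Y_1(a_2)-Y_2(a_1)=\langle[Y_1,Y_2],N\rangle=\pm g\]
at $p$. Hence $g^2\leq(|Y_1|^2+|Y_2|^2)\,gLg$, and we take $\lambda^{-1}=\max_X\sum|Y_i|^2$.
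\end{proof}

\subsection{The spaces $\E(\kappa,\tau)$}

Set
\[c=4\tau^2-\kappa,\qquad \delta=4H^2+\kappa,\qquad S=\delta+c=4(H^2+\tau^2).\]
We assume $c>0$, since otherwise Conjecture (I) is covered by~\cite{Ro}. Decompose the vertical unit Killing field as $E_3=T+\nu N$, with $T$ tangent. Let $J$ be the rotation by $\frac\pi2$ in $T\Sigma$, and put $B=A+\tau J$ and $t=|T|^2=1-\nu^2$. As $|B|^2=|A|^2+2\tau^2$ and $\Ric(N)=\kappa-2\tau^2+c\nu^2$, the structure equations of~\cite{Dan} give
\begin{equation}\label{eqn:structure}
L=\Delta+|B|^2-ct,\qquad \nabla\nu=-BT,\qquad K=\tfrac12(S-|B|^2)-c\nu^2.
\end{equation}

At each point choose a unit tangent vector $e$ with $T=\sqrt t\,e$. Let $g=(a+b\nu^2)^{1/2}$, with constants $a,b>0$. As a function of $\nu$ it satisfies $g''=ab/g^3$ and $g-\nu g'=a/g$. Since $L\nu=0$, we get
\begin{equation}\label{eqn:gLg}
gLg=a\Bigl(|B|^2+\frac{bt}{g^2}|Be|^2-ct\Bigr).
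\end{equation}
The traceless part of $A$ anticommutes with $J$, so $Be-JBJe=2(He+\tau Je)$ and $|Be|+|BJe|\geq\sqrt S$. As $|B|^2=|Be|^2+|BJe|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:algebra}
\alpha|B|^2+\beta|Be|^2\geq\frac{\alpha(\alpha+\beta)}{2\alpha+\beta}\,S\qquad\text{for }\alpha>0,\ \beta\geq0.
\end{equation}

\begin{lemma}\label{lemma:sub-ekt}
If $c>0$ and $\delta>0$, then $g=(\delta+c\nu^2)^{1/2}$ satisfies $Lg\geq\lambda g$ on every $H$-surface in $\E(\kappa,\tau)$, with $\lambda=\delta^2/(2\delta+c)$.
\end{lemma}

\begin{proof}
Here $g^2+ct=S$. By~\eqref{eqn:gLg}, and~\eqref{eqn:algebra} with $\alpha=1$ and $\beta=ct/g^2$,
\[gLg\geq\delta\Bigl(\frac{S^2}{S+g^2}-(S-g^2)\Bigr)=\frac{\delta g^4}{S+g^2}\geq\frac{\delta^2}{S+\delta}\,g^2.\qedhere\]
\end{proof}

The expression $\delta+c\nu^2$ is familiar from the formulas relating $\nabla\nu$ to the Abresch--Rosenberg differential, see~\cite{ER}.

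\subsection{Immersed stable surfaces}

\begin{proposition}\label{prop:growth}
Let $\Sigma$ be a complete stable $H$-surface immersed in a homogeneous sphere, or in $\E(\kappa,\tau)$ with $c>0$ and $\delta>0$. Then the area of its intrinsic balls grows at least exponentially. In particular, $\Sigma$ is not compact.
\end{proposition}

\begin{proof}
Take $g$ from Lemma~\ref{lemma:sub-sphere} or~\ref{lemma:sub-ekt}. It lies between two positive constants. Let $v(R)$ be the integral of $g^2$ over the intrinsic ball of radius $R$ about a point $p$. Inequality~\eqref{eqn:ground} with $\varphi=\min\{1,(R+1-\dist_\Sigma(p,\cdot))_+\}$ gives $\lambda v(R)\leq v(R+1)-v(R)$.
\end{proof}

\begin{theorem}\label{thm:immersed}
If $\kappa<4\tau^2$ and $7H^2+2\kappa\geq\tau^2$, there are no complete stable $H$-surfaces immersed in $\E(\kappa,\tau)$.
\end{theorem}

\begin{proof}
Rescale so that $c=1$. The hypothesis becomes $S\geq\frac87$, so $\delta>0$. Let $g^2=\frac13(1+2\nu^2)\leq1$. For $0<k<\frac23$, put $\alpha=\frac13-\frac k2$ and $\beta=\frac{2t}{9-6t}$. By~\eqref{eqn:structure}--\eqref{eqn:algebra},
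\begin{align*}
gLg+kK&=\alpha|B|^2+\beta|Be|^2+\frac{kS}2-\frac t3-k(1-t)\\
&\geq\frac87\Bigl(\frac{\alpha(\alpha+\beta)}{2\alpha+\beta}+\frac k2\Bigr)-\frac t3-k(1-t).
\end{align*}
For $k=\frac14$ the last expression is
\[\frac87\Bigl(\frac{11}{48}+\frac{5t}{6(15-2t)}\Bigr)-\frac14-\frac t{12}=\frac{14t^2-27t+15}{84(15-2t)},\]
which is positive on $[0,1]$. By continuity there are $k>\frac14$ and $\varepsilon>0$ with $gLg\geq\varepsilon-kK$.

If $\Sigma$ is stable, then~\eqref{eqn:ground} and $g\leq1$ give
\[\varepsilon\int_\Sigma\varphi^2\leq\int_\Sigma\bigl(|\nabla\varphi|^2+kK\varphi^2\bigr)\qquad\text{for all }\varphi\in C_c^\infty(\Sigma).\]
A complete Riemannian surface satisfying this inequality with $k>\frac14$ and $\varepsilon>0$ is compact (\cite[Theorem~2.8]{MPR08}, see also~\cite{Cas}). This contradicts Proposition~\ref{prop:growth}.
\end{proof}

\section{Height between consecutive sheets}\label{sec:height}

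We begin with the standard local description of nearby $H$-surfaces, as used for foliations and laminations in~\cite{So,MPR10}. Distances in $UX$ are measured in the Sasaki metric.

Fix $A_0\geq1$ and let $\rho=c_0/A_0$, where $c_0<\frac18$ is small and depends only on $X$. By a \emph{disk} we mean a compact geodesic disk $D$ of radius $8\rho$ in an oriented $H$-surface, with $|A|\leq A_0$ on $D$. It is a graph of small slope in normal coordinates. We write $D(s)$ for the concentric disk of radius $s$. The \emph{normal graph} of a function $f$ is the surface $q\mapsto\exp_q(f(q)N(q))$, with the orientation inherited from $D$.

\begin{lemma}\label{lemma:disks}
There are $r_0,C_0>0$, depending on $X$ and $A_0$, with the following property. Let $D,D'$ be disks with the same mean curvature and centers $p,p'$, such that $\dist(N(p),N(p'))\leq r_0$. Then $D'$ contains the normal graph through $p'$ of a function $f$ on $D(4\rho)$. If $f$ does not change sign, then on $D(2\rho)$
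\begin{equation}\label{eqn:harnack}
C_0^{-1}|f(p)|\leq|f|\leq C_0|f(p)|,\qquad |\nabla f|+|\nabla^2f|\leq C_0|f|,\qquad |Lf|\leq C_0f^2.
\end{equation}
\end{lemma}

\begin{proof}
The curvature bound gives the function $f$, and interior regularity bounds all its derivatives. Both $f$ and $0$ solve the equation for normal graphs of mean curvature $H$. Subtracting, $f$ solves a homogeneous linear uniformly elliptic equation with controlled smooth coefficients. The Harnack inequality and the Schauder estimates give the first two assertions. Finally, $L$ is the linearization of twice the mean curvature, so $|Lf|\leq C(|f|+|\nabla f|+|\nabla^2f|)^2$.
\end{proof}

Now let $\Sigma\subset X$ be a complete embedded $H$-surface with $|A|\leq A_0$. In this section and the next, the constants $C$ and $r_0\gg r_1\gg r_2\gg\cdots$ depend only on $X$, $H$ and $A_0$.

Let $\cL\subset UX$ be the closure of the set of unit normals of $\Sigma$, where we include both normals if $H=0$. Each $\xi\in\cL$ is the central normal of a disk that is a limit of disks of $\Sigma$, the convergence being smooth in the interior. For two disks of $\Sigma$, the function $f$ of Lemma~\ref{lemma:disks} vanishes everywhere or nowhere, by embeddedness. For two limit disks it therefore does not change sign, so again it vanishes everywhere or nowhere, by the Harnack inequality. Thus $\xi$ determines its disk, and the disks fit together into complete oriented $H$-surfaces, the \emph{leaves} of $\cL$. We identify each leaf with its set of normals. Sheets with opposite orientations are far apart in $UX$, and we will never compare them.

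For $\xi\in\cL$, let $\Lambda(\xi)$ be the compact set of those $t\in[-r_1,r_1]$ for which $\cL$ contains a vector $\xi_t$, based at $\exp(t\xi)$, with $\dist(\xi,\xi_t)\leq r_0$. By Lemma~\ref{lemma:disks}, in fact $\dist(\xi,\xi_t)\leq C|t|$, and $\xi_t$ is unique. If $D$ is the disk of $\xi$, the disk of $\xi_t$ contains a normal graph $S_t$ over $D(\rho)$. We call $\{S_t\}_{t\in\Lambda(\xi)}$ the \emph{box} at $\xi$. Lemma~\ref{lemma:disks} also gives the following.
\begin{itemize}
\item The sheets $S_t$ are pairwise disjoint in $X$ and depend continuously on $t$ in the $C^2$ topology.
\item Every $\xi'\in\cL$ with $\dist(\xi,\xi')\leq r_2$ lies in some $S_t$ with $|t|\leq C\dist(\xi,\xi')\leq r_1/2$.
\item If $s<t$, the disk of $\xi_t$ contains the normal graph over $S_s$ of a function $f_{s,t}$ with
\begin{equation}\label{eqn:fst}
C^{-1}(t-s)\leq f_{s,t}\leq C(t-s),\qquad|\nabla f_{s,t}|\leq Cf_{s,t},\qquad|Lf_{s,t}|\leq Cf_{s,t}^2.
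\end{equation}
\end{itemize}

Define the \emph{height} $d:\cL\to[0,\infty]$ by
\[d(\xi)=\inf\bigl(\Lambda(\xi)\cap(0,r_1]\bigr),\qquad\inf\emptyset=\infty.\]
For $U\subset X$, let $\cL_U$ be the set of vectors in $\cL$ based at points of $U$.

\begin{lemma}\label{lemma:height}
On each leaf $M$, either $d\equiv0$ or $d>0$. In the second case:
\begin{enumerate}[label=(\alph*)]
\item $\min\{d,r_3\}$ is continuous on $M$, and on $\{d<r_3\}$ the function $d$ is smooth with $|\nabla d|\leq Cd$ and $|Ld|\leq Cd^2$;
\item $\int_{M\cap\cL_U}\min\{d,r_3\}\leq C$ for every ball $U\subset X$ of radius $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sheet $S_s$ of the box at $\xi$, with $|s|\leq r_1/2$. Suppose that $\xi'\in S_s$ and that $\Lambda(\xi')$ contains a small $h>0$. By~\eqref{eqn:harnack}, the corresponding disk stays within $Ch$ of the disk of radius $2\rho$ about $\xi'$, in the $C^1$ sense. So it contains a sheet $S_t$ of the box with $0<t-s\leq Ch$. Together with~\eqref{eqn:fst}, this leaves three possibilities.
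\begin{itemize}
\item If elements of $\Lambda(\xi)$ accumulate at $s$ from above, then $d=0$ on $S_s$.
\item If $s$ has a successor $t$ in $\Lambda(\xi)$ with $t-s\leq r_2$, then $d=f_{s,t}$ on $S_s$.
\item Otherwise, $d\geq r_2/C>r_3$ on $S_s$.
\end{itemize}
The dichotomy follows because $M$ is connected, and (a) follows from~\eqref{eqn:fst}.

In one box, the numbers $t-s$ of the second case add up to at most $2r_1$, and the third case occurs a bounded number of times. Since $\cL_U$ is covered by a bounded number of balls of radius $r_2$ centered in $\cL$, we get (b).
\end{proof}

\section{Extrinsic area growth of embedded surfaces}\label{sec:area}

In this section $X$ is either a homogeneous sphere, with $H$ arbitrary, or $\Nil(\tau)$, with $H\neq0$. Let $B_R$ be the ambient ball of radius $R$ about a fixed point. Then
\begin{equation}\label{eqn:volume}
\vol(B_R)\leq CR^4\qquad(R\geq1),
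\end{equation}
see~\cite[Proposition~1]{MN} for $\Nil(\tau)$. By homogeneity, $B_R$ is covered by at most $C\vol(B_R)$ unit balls. Fix smooth functions $\chi_R:X\to[0,1]$, equal to $1$ on $B_R$ and supported in $B_{R+2}$, with uniformly bounded first and second derivatives.

We keep the surface $\Sigma$ and the set $\cL$ of Section~\ref{sec:height}, and take $g$ and $\lambda$ from Lemma~\ref{lemma:sub-sphere} or~\ref{lemma:sub-ekt}. On every leaf,
\[C^{-1}\leq g\leq C,\qquad|\nabla g|\leq C,\qquad Lg\geq\lambda g.\]
We first exclude small positive heights. The proof resembles the truncation argument of~\cite[Section~4]{MN}.

\begin{lemma}\label{lemma:no-gaps}
The height $d$ takes no values in $(0,r_4)$.
\end{lemma}

\begin{proof}
Let $M$ be a leaf with $d>0$, and put $\psi=d/g$. Choose $\sigma>0$ small, depending only on $X,H,A_0$. By Lemma~\ref{lemma:height}, $\psi$ is smooth near $\{\psi\leq\sigma\}$, and on this set $|\nabla\psi|\leq C\psi$ and
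\begin{equation}\label{eqn:super}
\dv(g^2\nabla\psi)=gLd-dLg\leq(C\psi-\lambda)g^2\psi\leq-\tfrac\lambda2g^2\psi.
\end{equation}
The truncation $\theta=(1-\psi/\sigma)_+$ is locally Lipschitz on $M$, and $\langle\nabla\theta,\nabla\psi\rangle\leq0$. All integrands containing $\theta$ are understood to vanish where $\theta=0$. Multiply~\eqref{eqn:super} by $\theta\varphi$, where $\varphi\geq0$ is Lipschitz with compact support in $M$, and integrate by parts:
\begin{equation}\label{eqn:test}
\frac\lambda2\int_M\theta g^2\psi\,\varphi\leq\int_M\theta g^2\langle\nabla\psi,\nabla\varphi\rangle\leq C\int_M\theta g^2\psi\,|\nabla\varphi|.
\end{equation}

Put $v(R)=\int_{M\cap\cL_{B_R}}\theta g^2\psi$. Lemma~\ref{lemma:height}(b) and~\eqref{eqn:volume} give $v(R)\leq CR^4$. The leaf $M$ need not be proper, but it is complete. So there are compactly supported Lipschitz functions $\zeta_j\uparrow1$ on $M$ with $|\nabla\zeta_j|\leq1/j$. Take $\varphi=\chi_R\zeta_j$ in~\eqref{eqn:test}. Since $v(R+2)$ is finite, letting $j\to\infty$ gives
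\[v(R)\leq C\bigl(v(R+2)-v(R)\bigr).\]
Thus $v$ grows exponentially unless it vanishes identically. Hence $v\equiv0$, which means $\psi\geq\sigma$ on $M$.
\end{proof}

It remains to exclude zero height. After Lemma~\ref{lemma:no-gaps}, this can occur only if the leaves foliate an open set.

\begin{lemma}\label{lemma:isolated}
For every $\xi\in\cL$ we have $\Lambda(\xi)\cap[-r_5,r_5]=\{0\}$.
\end{lemma}

\begin{proof}
Choose $r_5$ so small that two consecutive elements of $I(\xi)=\Lambda(\xi)\cap[-r_5,r_5]$ would produce a value of $d$ in $(0,r_4)$. By Lemma~\ref{lemma:no-gaps}, the compact set $I(\xi)$ is then an interval, possibly a point.

The projection $\cL\to X$ is injective on each box. So the volume of $X$ pulls back to a Radon measure $\mu$ on $\cL$, and $m(R)=\mu(\cL_{B_R})\leq CR^4$. If some $I(\xi)$ is not a point, its sheets fill an open set of $X$. It is therefore enough to prove that $\mu=0$.

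For $\Phi\in C_c^\infty(UX)$, the function $L\Phi$, computed along the leaves, is continuous on $\cL$. We claim that
\begin{equation}\label{eqn:measure}
\int_\cL L\Phi\df\mu=0.
\end{equation}
By a partition of unity, we may assume that $\Phi$ is supported in a small ball about some $\xi\in\cL$. This ball meets $\cL$ only in sheets $S_t$ with $t\in I(\xi)$, and stays away from their boundaries. If $I(\xi)$ is a point, the integral is over a null set. Otherwise take a partition $t_0<\dots<t_n$ of $I(\xi)$ with mesh $h$, and write $f_i=f_{t_i,t_{i+1}}$. By~\eqref{eqn:fst},
\[\Bigl|\sum_i\int_{S_{t_i}}f_i\,L\Phi\Bigr|=\Bigl|\sum_i\int_{S_{t_i}}\Phi\,Lf_i\Bigr|\leq C\|\Phi\|_\infty\sum_i(t_{i+1}-t_i)^2\leq C\|\Phi\|_\infty h.\]
Near the support of $\Phi$, the region between $S_{t_i}$ and $S_{t_{i+1}}$ is parametrized by $(q,s)\mapsto\exp_q(sN(q))$, $0\leq s\leq f_i(q)$, with Jacobian $1+O(h)$. As $L\Phi$ is uniformly continuous, the first sum converges to $\int L\Phi\df\mu$ when $h\to0$. This proves~\eqref{eqn:measure}.

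Now take $\Phi=\chi_Rg$. Then $L\Phi\geq\lambda g$ over $B_R$, and $|L\Phi|\leq C$ everywhere. So~\eqref{eqn:measure} gives $m(R)\leq C(m(R+2)-m(R))$. Since $m$ has at most quartic growth, it vanishes identically.
\end{proof}

Identity~\eqref{eqn:measure} says that $\mu$ is the analogue, for the operator $L$, of a harmonic measure in the sense of Garnett~\cite{Ga}.

\begin{theorem}\label{thm:area}
Let $\Sigma$ be a complete embedded $H$-surface with $|A|\leq A_0$, either in a homogeneous sphere $X$, or in $X=\Nil(\tau)$ with $H\neq0$. Then $\Sigma$ is proper, and there is $C=C(X,H,A_0)$ such that
\[\area(\Sigma\cap B_R)\leq C\vol(B_R)\qquad\text{for all }R\geq1.\]
In particular, $\Sigma$ is compact in the first case, and has at most quartic extrinsic area growth in the second.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:isolated}, a ball of radius $r_6$ in $UX$ centered in $\cL$ meets $\cL$ within a single sheet. Hence the part of $\cL$ over a unit ball of $X$ is covered by a bounded number of sheets, which gives the estimate.

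Intrinsic disks of radius $\rho$ have area bounded from below. So the preimage in $\Sigma$ of a compact subset of $X$ contains no infinite $2\rho$-separated set. It is then closed and intrinsically bounded, hence compact by completeness.
\end{proof}

\begin{theorem}\label{thm:stable}
A homogeneous sphere contains no complete embedded stable $H$-surface. Every complete embedded stable $H$-surface in $\Nil(\tau)$ is minimal.
\end{theorem}

\begin{proof}
A complete stable $H$-surface in a $3$-manifold of bounded sectional curvature has bounded second fundamental form~\cite{RST}. By Theorem~\ref{thm:area}, a counterexample would have at most quartic extrinsic area growth, and hence at most quartic intrinsic area growth. If it is one-sided, the same holds for its two-sided cover. This contradicts Proposition~\ref{prop:growth}.
\end{proof}

The statement in $\Nil(\tau)$ is sharp, since vertical planes and entire minimal graphs are stable.

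\begin{corollary}\label{coro:CY}
A complete embedded minimal surface in a homogeneous sphere is compact if it has finite topology, or if it has positive injectivity radius.
\end{corollary}

\begin{proof}
For complete embedded minimal surfaces in a homogeneous $3$-manifold, finite topology implies positive injectivity radius~\cite{MP17}. Positive injectivity radius implies that the second fundamental form is bounded on compact subsets of the ambient manifold, so that the closure of the surface is a minimal lamination~\cite{MR06}. As $X$ is compact, Theorem~\ref{thm:area} applies.
\end{proof}

\section{Area estimates \`a la Choi--Wang}\label{sec:closed}

Choi and Wang~\cite{CW} bounded the area of a closed embedded minimal surface linearly in its genus, assuming that the ambient Ricci curvature is positive. In homogeneous spheres the height between sheets gives such a bound with no curvature assumption.

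\begin{theorem}\label{thm:genus}
Let $X$ be a homogeneous sphere and $\varepsilon>0$. There is $C_\varepsilon$ such that every closed embedded minimal surface $\Sigma\subset X$ of genus $\gamma$ satisfies
\[\area(\Sigma)\leq\varepsilon\gamma+C_\varepsilon.\]
\end{theorem}

\begin{proof}
Fix a unit normal $N$ and a small $r>0$. In this proof distances on $\Sigma$ are intrinsic, $C$ depends only on $X$, and $C(r)$ may also depend on $r$. Put $E=\int_\Sigma(1+|A|^2)$. The Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{eqn:GB}
\int_\Sigma|K|\leq CE,\qquad E\leq C(\area(\Sigma)+\gamma).
\end{equation}
We will use the following classical inequality of Fiala type, valid for any finite set $P\subset\Sigma$:
\begin{equation}\label{eqn:fiala}
\area\{\dist(\cdot,P)<s\}\leq s^2\Bigl(\pi\,\#P+\frac12\int_\Sigma|K|\Bigr).
\end{equation}
To see it, note that along a geodesic minimizing the distance to $P$, the polar area density satisfies $j''=-Kj$, $j(0)=0$, $j'(0)=1$. Hence $j(u)\leq u(1+\int_0^u|K|j)$, and we integrate up to the cut locus of $P$.

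\smallskip
\emph{Step 1: the points of large curvature.}
Let $Z=\{|A|\geq1/r\}$ and let $P_0$ be a maximal $r$-separated subset of $Z$. By the small total curvature estimate of Choi and Schoen~\cite{CS}, in its usual intrinsic form, there is $\varepsilon_0=\varepsilon_0(X)>0$ such that $\int|A|^2\geq\varepsilon_0$ on the ball of radius $r/2$ about any point of $Z$. So $\#P_0\leq CE$.

Let $G_k=\{\dist(\cdot,Z)\geq kr\}$ for $k=1,2$. Lemma~\ref{lemma:disks} applies to disks centered in $G_1$, with $A_0=1/r$ and $\rho=c_0r$. Disks centered in $G_2$ are contained in $G_1$. Choose $\eta>0$ very small compared with $\rho$ and with the constants $r_0$, $1/C_0$ of that lemma. For $x\in G_2$, let $d(x)$ be the least $t\in(0,\eta]$ such that
\[x'=\exp_x(tN(x))\in G_1\qquad\text{and}\qquad\dist(N(x),N(x'))\leq r_0,\]
and let $d(x)=\infty$ if there is none. Since $\Sigma$ is compact and embedded and $G_1$ is closed, $d$ is positive and lower semicontinuous.

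Let $W$ be the set of points $x\in G_2$ with $d(x)\leq\eta$ and $\dist(x',Z)=r$. If $x\notin W$ is an interior point of $G_2$ with $d(x)<\eta$, then $x'$ is interior to $G_1$. Near such a point $x$, the function $d$ coincides with the graph function of Lemma~\ref{lemma:disks}, and so satisfies~\eqref{eqn:harnack}.

\smallskip
\emph{Step 2: the points where the height may jump.}
Let $P_1$ be a maximal $\rho$-separated subset of $W$. We claim that $\dist(x_1',x_2')\geq\rho/4$ for distinct $x_1,x_2\in P_1$.

Suppose not. Then the disks about $x_1$ and $x_2$ contain normal graphs over the disk of radius $\rho$ about $x_1'$, of negative functions with $C^1$ norm at most $C(r)\eta$. These graphs are distinct because $\dist(x_1,x_2)\geq\rho$, so they are disjoint and ordered. Say that the graph through $x_i$ is the lower one. The normal segment from $x_i$ to $x_i'$ then crosses the upper graph before reaching $x_i'$. The crossing point lies in $G_1$, and its normal is within $C(r)\eta<r_0$ of $N(x_i)$. This contradicts the definition of $d(x_i)$.

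The disks of radius $\rho/8$ about the points $x'$, $x\in P_1$, thus have disjoint interiors. Each has area at least $r^2/C$ and lies within distance $3r$ of $P_0$. By~\eqref{eqn:fiala}, $\#P_1\leq CE$.

\smallskip
\emph{Step 3: the estimate.}
Let $u=\dist(\cdot,P_0\cup P_1)$. Let $\chi$ be $0$ on $\{u\leq4r\}$, $1$ on $\{u\geq\sqrt r\}$, and affine in $\log u$ in between. (If $P_0\cup P_1$ is empty, $\chi\equiv1$.) By~\eqref{eqn:fiala}, $\area\{u<s\}\leq CEs^2$ for all $s$, so
\begin{equation}\label{eqn:logcut}
\area\{\chi<1\}\leq CEr,\qquad\int_\Sigma|\nabla\chi|^2\leq\frac{CE}{|\log r|}.
\end{equation}
The support of $\chi$ lies in the interior of $G_2$ and misses $W$.

Take $g$ and $\lambda$ from Lemma~\ref{lemma:sub-sphere}; they do not depend on $r$. Put $\psi=d/g$ and $\theta=(1-\psi/\sigma)_+$, with $\sigma=\sigma(r)$ so small that $\sigma\max g<\eta$ and~\eqref{eqn:super} holds where $\psi\leq\sigma$. There,
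\[\dv(g^2\nabla\log\psi)\leq-\tfrac\lambda2g^2-g^2|\nabla\log\psi|^2.\]
Multiplying by the Lipschitz function $\chi^2\theta$ and integrating by parts, we get
\[\frac\lambda2\int_\Sigma\chi^2\theta g^2\leq\int_\Sigma\theta g^2\bigl(2\chi|\nabla\chi||\nabla\log\psi|-\chi^2|\nabla\log\psi|^2\bigr)\leq\int_\Sigma g^2|\nabla\chi|^2.\]
Hence $\area\{\chi=1,\ \psi\leq\sigma/2\}\leq CE/|\log r|$.

Finally, consider two points of $\{x\in G_2:\psi(x)>\sigma/2\}$ whose normals are sufficiently close in $UX$, depending on $r$. They lie on the same local sheet, since otherwise Lemma~\ref{lemma:disks} would give $\psi\leq\sigma/2$ at the lower one. As $UX$ is compact, this set has area at most $C(r)$. Together with~\eqref{eqn:GB} and~\eqref{eqn:logcut}, this yields
\[\area(\Sigma)\leq C(r)+\frac{C}{|\log r|}\bigl(\area(\Sigma)+\gamma\bigr).\]
We conclude by choosing $r$ small.
\end{proof}

\begin{corollary}\label{coro:CS}
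In a homogeneous sphere, the space of closed embedded minimal surfaces of a given genus is compact in the smooth topology.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:genus}, a sequence of such surfaces has bounded area and genus. A subsequence therefore converges, with finite multiplicity and smoothly away from finitely many points, to a smooth closed embedded minimal surface $\Sigma$. If the multiplicity is one, the convergence is smooth everywhere~\cite{CS,Wh}.

The limit is connected, and it is two-sided because $X$ is simply connected. Suppose that the multiplicity is at least two. By the Harnack inequality, the normalized difference between the top and bottom sheets subconverges to a positive solution of $Lf=0$ on the punctured surface. Points have zero capacity, so $\Sigma$ is stable. This contradicts Proposition~\ref{prop:growth}.
\end{proof}

\section{Constant mean curvature foliations of $\Nil(\tau)$}\label{sec:foliations}

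The argument of Lemma~\ref{lemma:isolated} can be adapted to the case where the mean curvature varies from leaf to leaf.

\begin{theorem}\label{thm:foliation}
If each leaf of a smooth codimension-one foliation of $\Nil(\tau)$ has constant mean curvature, then all leaves are minimal.
\end{theorem}

\begin{proof}
By the curvature estimates of Meeks, P\'erez and Ros~\cite{MPR16}, the leaves of such a foliation of a complete $3$-manifold with bounded sectional curvature have uniformly bounded second fundamental form. As $\Nil(\tau)$ is simply connected, there is a global unit normal $N$. The mean curvature $H$ is then a bounded smooth function, and the ambient divergence of $N$ is $-2H$. Suppose that $H\not\equiv0$. Reversing $N$ if necessary, $H_*=\sup H>0$.

Integrals below are taken with respect to volume, while $L$ and $\dv$ are computed along the leaves. If $\Phi$ is a function and $Y$ a vector field tangent to the leaves, both smooth with compact support, then
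\begin{equation}\label{eqn:fol}
\int L\Phi=2\int\Phi\,N(H),\qquad\int\langle Y,\overline\nabla_NN\rangle=\int\dv Y.
\end{equation}
For the first identity, work in a foliation chart with transverse parameter $s$ and normal speed $w>0$. The volume element is $w\df s$ times the area element, and $Lw=2\partial_sH=2wN(H)$. Now integrate by parts on each leaf. The second identity holds because the ambient divergence of $Y$ is $\dv Y-\langle Y,\overline\nabla_NN\rangle$.

Let $g(H,\nu)=2(H^2+\tau^2\nu^2)^{1/2}$. By Lemma~\ref{lemma:sub-ekt}, $Lg\geq\lambda_0>0$ on all leaves with $H\geq H_*/2$. Given $0<\varepsilon<H_*/2$, let $\phi\geq0$ be a smooth non-decreasing function vanishing exactly on $(-\infty,H_*-\varepsilon]$. Define
\[G(H,\nu)=\int_{-\infty}^H\phi(s)g(s,\nu)\df s,\qquad v(R)=\int_{B_R}\phi(H).\]
Then $|G|+|G_\nu|+|G_{\nu\nu}|\leq C\varepsilon\,\phi(H)$. Here and below $C$ does not depend on $\varepsilon$, $\phi$ or $R$.

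Take $\Phi=\chi_R\,\phi(H)\,g$. As $H$ is constant on each leaf,
\[\int L\Phi\geq\lambda_0v(R)-C\bigl(v(R+2)-v(R)\bigr).\]
Since $E_3$ is Killing, $N(\nu)=\langle T,\overline\nabla_NN\rangle$. Hence $\phi(H)\,g\,N(H)=N(G)-G_\nu\langle T,\overline\nabla_NN\rangle$. The divergence theorem and the second identity in~\eqref{eqn:fol} give
\[\int\Phi\,N(H)=\int G\bigl(2H\chi_R-N(\chi_R)\bigr)-\int\dv(\chi_RG_\nu T)\leq C\varepsilon\,v(R+2),\]
because $\dv T=2H\nu$ and $\nabla\nu$ are bounded. For small $\varepsilon$, the first identity in~\eqref{eqn:fol} now yields $v(R)\leq C(v(R+2)-v(R))$. But $v(R)>0$ for large $R$, by the definition of $H_*$. So $v$ grows exponentially, contradicting~\eqref{eqn:volume}.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{thm:area} and~\ref{thm:foliation} need the ambient volume to grow subexponentially. Lemma~\ref{lemma:sub-ekt} is also valid for $\kappa<0$, but there the volume of balls grows exponentially. After Theorems~\ref{thm:immersed} and~\ref{thm:stable}, Conjecture (I) remains open only in the range $0<4H^2+\kappa<\frac17(4\tau^2-\kappa)$, for surfaces with exponential area growth, which must have self-intersections if $\kappa\geq0$.
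\end{remark}

\end{document}
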